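\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\title[File-sharing networks with many chunks]{Download time and metastability of file-sharing networks with many chunks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the standard Markov model of a file-sharing network, in which a file has $K$ chunks, peers arrive at rate $\lambda$, and each peer uploads at rate one a random useful chunk to a random peer. Its stability region is known; we determine its performance when $K$ is large. If peers stay for a mean time larger than one after completing the file, the stationary mean download time converges, as $\lambda\to\infty$, to $K+\log K+0.577\ldots+O(K^{-1}\log^2K)$. No protocol can improve the leading term. The main step is to prove that the $2^K$-dimensional fluid model has an equilibrium which attracts every state where all chunks are present. If peers leave earlier, the network is known to be transient for large $\lambda$. We prove that, from a well-mixed state, it nevertheless remains efficient for a time exponential in $\lambda K$.
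\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a file-sharing network such as BitTorrent, a file is cut into chunks and a peer can upload a chunk as soon as it has received it. The copies of a chunk multiply like a branching population, so one hopes that the time needed to obtain the file does not depend on how many peers ask for it. Leskel\"a, Robert and Simatos~\cite{LRS} used interacting branching processes to study the capacity of such networks for one chunk, and for two chunks collected in a fixed order. The present paper treats many chunks collected in any order, and computes the download time.

\medskip\noindent
{\bf The Model.} We use the model of Hajek and Zhu~\cite{HZ,ZH}. The file is the set $F=\{1,\dots,K\}$. Peers arrive without any chunk according to a Poisson process with rate $\lambda$. At rate $1$, each peer picks a peer uniformly at random. If it has chunks that the latter lacks, it uploads one of them, chosen uniformly. A permanent publisher holding $F$ does the same at rate $U>0$. A peer holding $F$ is called a seed and leaves at rate $\nu\in(0,\infty]$.

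Let $X_S$ be the number of peers whose set of chunks is $S$, let $N=\sum_SX_S$ and let $m(S)=K-|S|$. For $a\notin S$, a peer moves from $S$ to $S\cup\{a\}$ at total rate
\begin{equation}\label{rates}
\frac{X_S}{N}\Big(\frac{U}{m(S)}+\sum_{B\ni a}\frac{X_B}{|B\setminus S|}\Big).
\end{equation}
By~\cite[Theorem~1]{ZH}, the process $(X(t))$ is ergodic if $\lambda(1-1/\nu)<U$, hence for every $\lambda$ if $\nu\le1$. It is transient if $\lambda(1-1/\nu)>U$. Transience is caused by the \emph{missing piece syndrome}: one chunk becomes rare, and the peers who obtain it leave before passing it on.

These criteria do not tell how well the network works. We prove two results for large $K$.

If $\nu<1$, the stationary mean download time $T(\lambda)$ satisfies
\begin{equation}\label{main}
\lim_{\lambda\to\infty}T(\lambda)=K+\sum_{m=1}^K\frac1m+O\Big(\frac{\log^2K}{K}\Big),
\end{equation}
see Theorem~\ref{thm:patient}. Any protocol with the same upload rates obeys $\lambda K\le \E N+U$ at equilibrium, that is, $T(\lambda)\ge K-1/\nu-U/\lambda$. Random contacts therefore lose only about $\log K$ time units against the best centralized schedule.

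If $\nu\ge1$, and even if peers leave at once, a well-mixed network keeps a population close to $\lambda K$, with no rare chunk, for a time $e^{c\lambda K}$. For large $\lambda$ it spends an exponentially long time near an equilibrium whose download time is again the right-hand side of~\eqref{main}. See Theorem~\ref{thm:meta} and Corollary~\ref{cor:meta}. For such a network the missing piece syndrome is thus a large deviation.

The value in~\eqref{main} had been predicted. Qiu and Srikant~\cite{QS} postulated that a peer holds a uniform subset of uniform size, and deduced that a contact is useful with probability about $1-\log K/K$. Massouli\'e and Vojnovi\'c~\cite{MV} studied a fluid model in which peers arrive with one chunk. They found a symmetric rest point whose download time is equivalent to $K$, and Lin et al.~\cite{Lin} sharpened their bound. These computations presuppose symmetry between the chunks, which is exactly what the syndrome of~\cite{HZ,NRE} destroys. Stability of related differential equations has been studied for one or two chunks, see~\cite{KKS,FKT,NRE}. Other authors avoid the syndrome by designing protocols that withhold some useful transfers, see~\cite{OAN,BW,Mode,KMS}. To our knowledge, neither convergence to the symmetric equilibrium for many chunks nor the prediction for the Markov process~\eqref{rates} had been proved.

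\medskip\noindent
{\bf Chunks as Interacting Populations.} The main difficulty is that the fluid model has dimension $2^K$ and is not monotone: a peer who obtains a chunk uploads the other ones less often, and leaves sooner. We view the copies of each chunk as a branching population in an environment created by the other chunks. Section~\ref{sec:branching} shows that this population is supercritical when the chunk is rare, whatever the oscillations of the environment. Section~\ref{sec:interaction} shows that two chunks see almost the same environment, and that saturation then forces them to have exactly the same distribution. These results are applied to the case $\nu<1$ in Section~\ref{sec:patient} and to the case $\nu\ge1$ in Section~\ref{sec:impatient}. A moment bound is proved in the Appendix.

The threshold on $K$ given by the proofs is very large, and we have not tried to optimize it. The stationary regime for $\nu=1$ is not treated.

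\section{Branching Processes of Chunk Copies}\label{sec:branching}

In this section and the next one, $c$ and $C$ are positive constants that may change from line to line. They may depend on $\nu$, and in Section~\ref{sec:interaction} on a parameter $p_*$, but on nothing else. The integer $K$ is assumed to be large in terms of the same parameters. We write $S\cup a$ for $S\cup\{a\}$.

\subsection*{The Fluid Model}
For a non-negative vector $(x_S)$, a chunk $a$ and a set $M\subset F$, put
\[
N=\sum_Sx_S,\qquad N_a=\sum_{S\ni a}x_S,\qquad p_a=\frac{N_a}N,\qquad Z_M=\sum_{S\cap M=\emptyset}x_S.
\]
The same notation is used for $(X_S)$. The fluid model is the equation
\begin{equation}\label{ode}
\dot x_S=\ind{S=\emptyset}+\sum_{a\in S}x_{S\setminus a}\,h_a(t,S\setminus a)-x_S\sum_{a\notin S}h_a(t,S)-\nu x_F\ind{S=F},
\end{equation}
where
\[
h_a(t,S)=\frac1{N(t)}\sum_{B\ni a}\frac{x_B(t)}{|B\setminus S|},\qquad a\notin S.
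\]
If $\nu=\infty$, the equation for $x_F$ is replaced by $x_F=0$. Apart from its constant term, the vector field is homogeneous of degree one and smooth away from $0$, so it is globally Lipschitz on the orthant. The \emph{speed} $v(t,S)=\sum_{a\notin S}h_a(t,S)$ and the rates $h_a$ satisfy
\begin{equation}\label{basic}
h_a(t,S)\ge\frac{p_a(t)}{m(S)},\qquad v(t,S)=1-\frac{Z_{F\setminus S}(t)}{N(t)}\le1 .
\end{equation}

A solution of~\eqref{ode} is called \emph{regular} if it is defined for all $t\in\R$ and
\[
\overline N=\sup_tN(t)<\infty,\qquad \underline p=\inf_{t,a}p_a(t)>0.
\]
Fix a regular solution. A \emph{tagged peer} is the time-inhomogeneous Markov chain that starts from $\emptyset$ at some birth time, obtains chunks at the rates $h_a(t,S)$, and leaves at rate $\nu$ once it holds $F$. Let $B(s)$ be the set of chunks it has obtained at age $s$. Its speed is at least $\underline p$ until it holds $F$. Equation~\eqref{ode} is the forward equation of this chain with a unit source, so
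\begin{equation}\label{tagged}
x_S(t)=\int_0^\infty\P(\text{the peer born at $t-s$ is present at $t$ and }B(s)=S)\,ds.
\end{equation}
The \emph{mass} of the peers having some property is, in the same way, the probability of this property integrated over the birth time. All estimates on tagged peers below are uniform in the birth time.

If $v(t,S)\ge v_{m(S)}>0$ for all $t$ and $S\ne F$, the times between successive downloads are dominated by independent exponential variables with rates $v_K,\dots,v_1$. Since speeds are also at most $1$,
\begin{equation}\label{Nbound}
K\le N(t)\le\frac1\nu+\sum_{m=1}^K\frac1{v_m}.
\end{equation}
Finally, $Z_M$ is bounded and $\dot Z_M\le1-Z_M\sum_{a\in M}p_a/K$ on $\R$. Hence
\begin{equation}\label{Zbound}
Z_M\le K\Big/\inf_t\sum_{a\in M}p_a(t).
\end{equation}

\subsection*{Large Sets of Chunks}
The first result shows that a peer can only be slowed down substantially on its last $O(\sqrt K)$ chunks.

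\begin{proposition}\label{prop:sets}
There is a number $m_0\le C\sqrt K$ such that every regular solution satisfies $v(t,S)\ge1-m_0/m(S)$ for all $t$ and $S\neq F$.
\end{proposition}

\begin{proof}
Let $M$ have $m=\lceil10^3\sqrt K\rceil$ elements. Put $P=\sum_{a\in M}p_a$, $\underline P=\inf_tP(t)>0$ and $\eps=10^{-5}$. It is enough to prove $\underline P\ge\eps$. Indeed, a set $M'$ with $|M'|\ge m$ contains at least $|M'|/(2m)$ disjoint sets of size $m$, so \eqref{basic}, \eqref{Nbound} and~\eqref{Zbound} then give the result with $m_0=2m/\eps$.

Suppose that $\underline P<\eps$ and choose $t$ with $P(t)\le2\underline P$. Call a peer marked if it holds a chunk of $M$. The masses of unmarked and marked peers are $Z=Z_M$ and $Y=N-Z\le NP$. In particular $N(t)\le2Z(t)$. An unmarked peer becomes marked at a rate between $P/K$ and $P$, and $\dot Z\le1$.

We first show that few peers leave shortly before $t$. Let $s$ be the smallest time in $[t-200K,t]$ such that $J=K^{-1}\int_s^tP\le1$. Then $J\ge\min(1,200\underline P)\ge P(t)$. So there is a first time $s_1\in[s,t]$ with $P(s_1)\le\eps Jm$, and $s_1-s\le K/(\eps m)\le m/10$. Let $D$ be the mass that leaves during $[s_1,t]$; on this interval $N\le N(t)+D$. The quantity $\sum_S|S\cap M|^2x_S$ is at most $mNP$. Downloads increase it at a rate at most $3NP+ZP\le4NP$, and each departure removes $m^2$ from it. Therefore
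\[
D\le(N(t)+D)\big(\eps J+4KJ/m^2\big),\quad\text{so that}\quad D\le4\eps JN(t).
\]

Suppose that $Z(r)<K/4$ for some $r\in[s,t]$. At time $\max(r,s_1)$ we have $Z\le K/2$, hence $Y\ge K/2$. Moreover $N(t)\le2Z(t)\le401K$. Thus $Y(t)\ge K/2-D\ge K/4$ and $P(t)\ge1/1604$, which is false.

Consequently $Z(r)\ge K/4$ on $[s,t]$, and $Z(t)\le Z(r)+200K\le801Z(r)$. The mass $I$ that becomes marked during $[s,t]$ satisfies
\[
I\ge\frac1K\int_s^tZP\ge\frac{JN(t)}{2000}\ge4D.
\]
A peer marked during $[s,s_1]$ needs at least $m-1$ more downloads, so it is present at $s_1$ with probability at least $1/2$. Hence
\[
N(t)P(t)\ge Y(t)\ge I/2-D\ge I/4.
\]
If $J=1$, this gives $P(t)\ge1/8000$, which is false. So $s=t-200K$. Now $Z(t)\ge200K-I$ and $I\le4N(t)P(t)\le Z(t)$, so $Z(t)\ge100K$. It follows that $Z\ge Z(t)/2\ge N(t)/4$ on $[t-50K,t]$, and $I\ge50\underline PN(t)/4$. Thus $P(t)>3\underline P$, a contradiction.
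\end{proof}

Put $\ell=\lceil K^{0.55}\rceil$. The number $|B(u)|$ is dominated by a Poisson variable with mean $u$. By Proposition~\ref{prop:sets}, the age at the $k$th download, for $k\le K-\ell$, is dominated by a sum of $k$ independent exponential variables with rates at least $1/2$ and total mean at most $k+2m_0\log K$. Chernoff's bound gives
\begin{equation}\label{punctual}
\sup_{u\le K}\P\big(\big||B(u)|-u\big|>\ell\big)\le K^{-10},\qquad\int_K^\infty\sup\P(|B(u)|<K-\ell)\,du\le1,
\end{equation}
where the last supremum is over the birth time.

\begin{lemma}\label{lem:young}
Let $s\le K-3\ell$. Suppose that at each age $u\le s$ a tagged peer obtains $a$ at a rate at least $g(u)\ge0$ whenever it lacks $a$ and $||B(u)|-u|\le\ell$. Put $\Lambda=\int_0^sg$. Then
\[
q=\P\big(a\in B(s),\ |B(s)|\le s+2\ell+1\big)\ge(1-3K^{-10})\frac{\Lambda}{1+\Lambda}.
\]
\end{lemma}

\begin{proof}
By~\eqref{punctual}, at each age $u\le s$ the two conditions of the hypothesis hold with probability at least $1-q-2K^{-10}$. A peer that obtains $a$ at age $u$ makes at most $s-u+\ell$ further downloads before age $s$, with probability at least $1-K^{-10}$. Hence $q\ge\Lambda(1-q-3K^{-10})$.
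\end{proof}

\subsection*{A Single Chunk}

\begin{proposition}\label{prop:single}
If $\nu<1$, every regular solution satisfies $\underline p\ge c$.
\end{proposition}

\begin{proof}
We count the holders of a chunk $a$ at a time when $p_a$ is nearly minimal. To first order they just reproduce this minimal frequency. There are two gains: young holders have few other chunks to offer, and seeds stay for a mean time $1+\kappa$, where $\kappa=1/\nu-1>0$. The first gain is small just after a sudden fall of the population, and we use a weight to handle this case.

Put $\theta=\ell/K^2$ and $\chi(t)=\exp(\min(\theta N(t),1))$. Since $\dot N\le1$, we have $\chi(r)/\chi(t)\ge1-\theta(t-r)$ for $r\le t$. Let $\rho=\inf_tp_a(t)/\chi(t)>0$. Choose $t$ such that
\[
p_a(t)\le(1+1/\overline N)\pi,\qquad\text{where }\pi=\rho\chi(t).
\]
For every $r$ we have $p_a(r)\ge\pi\chi(r)/\chi(t)$ and $p_a(r)\ge\rho\ge\pi/e$.

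\smallskip\noindent\emph{Young holders.}
Apply Lemma~\ref{lem:young} with $g=\rho/K$ and $s\in[K/10,K/5]$. It shows that at any time the holders of $a$ with at most $K/4$ chunks have mass at least $\rho K/200$. If $|B|\le K/4$ and $m(S)\ge K/2$, then $1/|B\setminus S|\ge1/m(S)+2/K$. Therefore
\begin{equation}\label{bonus}
h_a(r,S)\ge\frac{p_a(r)}{m(S)}+\frac{\rho}{100N(r)}\qquad\text{if }m(S)\ge K/2.
\end{equation}
Let $\gamma\in[0,1]$ be any number such that
\begin{equation}\label{gamma}
\gamma\le\frac{\chi(r)}{\chi(t)}-1+\theta K+\frac{K}{400N(r)}\qquad\text{for all }r\in[t-K,t].
\end{equation}
By \eqref{basic} and~\eqref{bonus}, Lemma~\ref{lem:young} applies to the peer born at $t-s$, for each $s\le K-3\ell$, with
\[
g(u)=\frac{\pi}{K-u+\ell}\big(1-\theta K+\gamma\ind{u\le K/4}\big).
\]
The function $\Lambda(s)=\int_0^sg$ is at most $2\pi\log(K/(K-s))$, so $\int\Lambda^2\le8\pi^2K$. Also
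\[
\int_0^{K-3\ell}\Lambda(s)\,ds=\int_0^{K-3\ell}(K-3\ell-u)g(u)\,du\ge\pi\big(K+\gamma K/5-C\ell\log K\big).
\]
The peers counted in the lemma are incomplete, hence present. So at time $t$ the holders of $a$ of age at most $K-3\ell$ have mass at least
\begin{equation}\label{young}
\pi\big(K+\gamma K/5-C\ell\log K-8\pi K\big).
\end{equation}

\smallskip\noindent\emph{Old holders.}
Let $G_m$ be the tail function of a sum of $m$ independent exponential variables, one with rate $\nu$ and the others with rate $1$. The mean of this sum is $m+\kappa$. A peer that lacks $m$ chunks and obtains one of them is still present $u$ time units later with probability at least $G_m(u)$. Put $\overline G_m(u)=\int_u^\infty G_m/(m+\kappa)$. The function $G_m$ is log-concave on $\R$. With $E$ a standard exponential variable, $G_{m+1}(u)/G_m(u)=\E\,G_m(u-E)/G_m(u)$ is thus non-decreasing in $u$. This likelihood ratio ordering shows that $\overline G_m(u)$ is non-decreasing in $m$. If $m(u)$ is a non-decreasing function with values in $\{1,\dots,\ell\}$, then $u\mapsto\overline G_{m(u)}(u)$ starts at $1$ and only jumps upwards. Hence
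\begin{equation}\label{excess}
\int_0^{2\ell}\frac{G_{m(u)}(u)}{m(u)+\kappa}\,du\ge1-\overline G_\ell(2\ell)\ge1-K^{-10}.
\end{equation}

Call a peer old if it was born before $t-K-2\ell$ and lacked at most $\ell$ chunks at time $t-2\ell$. Let $N'$ be the mass of old peers present at $t$, and $Z'$ the mass of those among them who lack $a$. By~\eqref{punctual}, $N'\ge N(t)-K-3\ell$. For an old peer, let $m(u)$ be the number of chunks it lacks at time $t-u$. Count the old peers that obtain $a$ during $[t-2\ell,t]$ and stay until $t$. By the compensation formula, $N'-Z'$ is at least the integral over old peers of
\[
\int_0^{2\ell}\ind{\text{the peer lacks $a$ at time $t-u$}}\,\frac{p_a(t-u)}{m(u)}\,G_{m(u)}(u)\,du.
\]
Keep only the peers that still lack $a$ at time $t$, and use~\eqref{excess}. Since $\theta\ell=o(1/\ell)$,
\[
N'-Z'\ge\pi(1-2\theta\ell)\Big(1+\frac\kappa\ell\Big)(1-K^{-10})Z'\ge\pi\Big(1+\frac{\kappa}{2\ell}\Big)Z'.
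\]
The old holders therefore have mass at least $\pi(1+\kappa/(2\ell))N'-4\pi^2N(t)$.

\smallskip\noindent\emph{Conclusion.}
Add this to~\eqref{young} and compare with $N_a(t)\le\pi(N(t)+1)$. We obtain
\begin{equation}\label{key}
12\pi N(t)\ge\frac{\gamma K}5+\frac{\kappa}{2\ell}\big(N(t)-K\big)-C\ell\log K.
\end{equation}
If $N(t)>K^{1.2}$, the choice $\gamma=0$ gives $\pi\ge c/\ell$. If $N(t)\le K^{1.2}$, then $\gamma=K^{-1/4}$ satisfies~\eqref{gamma}. Indeed, the last term of~\eqref{gamma} suffices when $N(r)\le2K^{1.2}$, and otherwise $\chi(r)/\chi(t)-1\ge\theta K^{1.2}\ge K^{-1/4}$. In this case $\pi\ge cK^{-0.45}$. As $a$ was arbitrary, $\underline p\ge cK^{-0.55}$.

Proposition~\ref{prop:sets} and~\eqref{Nbound}, with $v_m=\max(\underline p,1-m_0/m)$, give
\[
\overline N\le K+C\sqrt K\log K+C\sqrt K/\underline p,
\]
so $\overline N\le CK^{1.05}$. The choice $\gamma=K/(400\overline N)$ always satisfies~\eqref{gamma}, and~\eqref{key} now yields $\underline p\ge c(K/\overline N)^2$. The last two inequalities give successively $\underline p\ge cK^{-0.1}$, then $\overline N\le2K$, and then $\underline p\ge c$.
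\end{proof}

\section{Interaction between Chunks}\label{sec:interaction}

In this section $\nu\in(0,\infty]$ and $p_*>0$ are fixed, and we consider regular solutions with $\underline p\ge p_*$. By \eqref{basic}, \eqref{Nbound} and~\eqref{Zbound}, for $M\ne\emptyset$ and $S\ne F$,
\begin{equation}\label{good}
Z_M\le\frac K{p_*|M|},\quad v(t,S)\ge\max\Big(p_*,1-\frac1{p_*m(S)}\Big),\quad K\le N\le K+C\log K.
\end{equation}

\subsection*{Preliminary Estimates}
Three standard facts will be used.

First, let $T$ be a sum of at most $K+1$ independent exponential variables with rates at least $c$ and total mean at most $K+\sqrt K$. Then $\E\, e^{(T-K)/\sqrt K}\le C$, so
\begin{equation}\label{tail}
\P(T>s)\le Ce^{-(s-K)/\sqrt K}.
\end{equation}
By~\eqref{good}, this bound applies to the lifetime of a tagged peer.

Second, a binomial variable $\xi$ with parameters $(k,q)$ satisfies
\begin{equation}\label{binomial}
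\E(1+\xi)^{-n}\le\E\frac{n!}{(\xi+1)\cdots(\xi+n)}\le\frac{n!}{((k+1)q)^n}.
\end{equation}

Third, let two jump processes have the same initial state and jump intensities $(h_j)$ and $(h'_j)$. For any function $\phi$ of the path on $[0,s]$,
\begin{equation}\label{hellinger}
|\E\phi-\E'\phi|\le H\Big(\sqrt{\E\phi^2}+\sqrt{\E'\phi^2}\Big),\qquad H^2=\E\int_0^s\sum_j\frac{(h_j-h'_j)^2}{h'_j}\,du.
\end{equation}
Indeed, the Cauchy--Schwarz inequality gives this with the Hellinger distance in place of $H$. The square of that distance is at most the relative entropy $\E\int\sum_j(h_j\log(h_j/h'_j)-h_j+h'_j)$, which is at most $H^2$.

A tagged peer obtains each missing chunk at a rate at least $p_*/K$. So $|B(s)\setminus S|$ dominates a binomial variable with parameters $(m(S),1-e^{-p_*s/K})$. By \eqref{tagged}, \eqref{tail} and~\eqref{binomial}, there is a constant $C_1$ such that
\begin{equation}\label{hupper}
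h_a(t,S)\le\frac CK\int_0^{2K}\min\Big(1,\frac K{s\,m(S)}\Big)ds+K^{-10}\le\frac{C_1\log K}{m(S)}.
\end{equation}

Fix two chunks $a\ne b$, and call $B^\circ=B\setminus\{a,b\}$ the \emph{background} of a set $B$. Consider a process $(B(s))$ that starts from $\emptyset$ and adds one chunk at a time, with intensities depending on time and on its own past. Write $m_s=m(B^\circ(s))\ge2$. The process is called \emph{admissible} if
\begin{itemize}
\item each missing chunk has an intensity between $p_*/m_s$ and $3C_1\log K/m_s$;
\item the total intensity of the chunks other than $a$ and $b$ lies between $1-3C_1\log K/m_s$ and $1$.
\end{itemize}
The rates $h_j(t,S)$ increase with $S$. Together with \eqref{good} and~\eqref{hupper}, this shows that a tagged peer is admissible. Put $s_K=K-2K^{3/4}$.

\begin{lemma}\label{lem:adm}
Every admissible process has the following properties.
\begin{enumerate}
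\item[(i)] If $0<s\le2K$, $M\neq\emptyset$, $|J|\le2$ and $n\in\{2,4\}$, then
\[
\E\Big[\big(1+|B^\circ(s)\cap M|\big)^{-n};\,J\subset B(s)\Big]\le C\Big(\frac{s\log K}K\Big)^{|J|}\Big(\frac K{s|M|}\Big)^n.
\]
\item[(ii)] $\E\int_0^{s_K}m_u^{-2}\,du\le2K^{-1/2}$ and $\E\int_0^\infty m_u^{-2}\ind{m_u\ge3}\,du\le C$.
\item[(iii)] $\P(B(s)\ne F)\le Ce^{-(s-K)/\sqrt K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct the process from independent unit Poisson measures $\Pi_j$ on $\R_+^2$: chunk $j$ is added at a point $(u,z)$ of $\Pi_j$ if $z$ is below its intensity at age $u$. Then $j\in B(s)$ whenever $\Pi_j$ has a point in $[0,s]\times[0,p_*/K]$. So $|B^\circ(s)\cap M|$ is bounded below by a binomial variable built from the $\Pi_j$ with $j\in M\setminus(J\cup\{a,b\})$. For $s\ge K/8$, assertion~(i) follows from~\eqref{binomial} by dropping the condition $J\subset B(s)$.

Let $s<K/8$. The event $|B^\circ(s)|>K/2$ has probability at most $(2es/K)^{K/2}$, which is smaller than the bound in~(i). Outside this event, $J\subset B(s)$ requires that each $\Pi_j$, $j\in J$, have a point in $[0,s]\times[0,6C_1\log K/K]$. Independence and~\eqref{binomial} give~(i).

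Since the background moves at a rate at most $1$, we have $m_{s_K}\ge K^{3/4}$ except with probability $K^{-10}$. This gives the first half of~(ii). While $m_u\ge3$, the background moves at a rate at least $\max(p_*/3,1-3C_1\log K/m_u)$. Afterwards $a$ and $b$ arrive at rates at least $p_*/2$. This gives the second half of~(ii) and, by~\eqref{tail}, assertion~(iii).
\end{proof}

For $S\subset F\setminus\{a,b\}$, the influence of $b$ on the rate of $a$ is
\begin{equation}\label{kbound}
k_{ab}(t,S)=h_a(t,S\cup b)-h_a(t,S)=\frac1{N(t)}\sum_{B\ni a,b}\frac{x_B(t)}{|B\setminus S|(|B\setminus S|-1)}\le\frac{C\log^2K}{m(S)^2}.
\end{equation}
The bound follows from \eqref{tagged}, \eqref{tail} and Lemma~\ref{lem:adm}(i) with $J=\{a,b\}$, $M=F\setminus S$ and $n=2$. It holds for every pair of chunks, and $k_{ab}=k_{ba}\ge0$.

\subsection*{Symmetry}
If $a$ and $b$ had no influence on any rate of the peer holding them, they would solve the same monotone concave equation. They could then be compared through their largest ratio, as in the classical theory of concave operators, see Krasnosel'skii~\cite{Kras}. The next proof shows that the error made in this way is a small multiple of the asymmetry itself.

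\begin{proposition}\label{prop:sym}
For a regular solution with $\underline p\ge p_*$, the value $x_S(t)$ depends on $S$ only through $|S|$.
\end{proposition}

\begin{proof}
Fix $a\ne b$. With suprema over all $t$, all $S\subset F\setminus\{a,b\}$ and all $j\notin S\cup\{a,b\}$, put
\[
1+r=\sup\max\Big(\frac{h_a(t,S)}{h_b(t,S)},\frac{h_b(t,S)}{h_a(t,S)}\Big),\qquad
\beta=\sup m(S)^2\big|h_j(t,S\cup a)-h_j(t,S\cup b)\big|.
\]
Both numbers are finite. We prove that $r=\beta=0$.

\smallskip\noindent\emph{Step 1: decoupling.}
The \emph{decoupled peer} obtains, in state $B$, each missing chunk $j$ at rate $h_j(t,B^\circ)$; this includes $j=a$ and $j=b$. It is admissible. For a function $f$ of the background and a tagged peer, put
\[
\Delta_sf=\E\Big[f(B^\circ(s))\big(\ind{a\in B(s)}-\ind{b\in B(s)}\big)\Big].
\]
Let $\widetilde\Delta_sf$ be the same quantity for the decoupled peer with the same birth time. Let $\|f\|_s^2$ be the supremum, over admissible processes, of $\E[f(B^\circ(s))^2;\,|B(s)\cap\{a,b\}|=1]$. We claim that
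\begin{gather}
|\widetilde\Delta_sf|\le2r\|f\|_s,\qquad|\Delta_sf|\le C(r+\beta)\|f\|_s\qquad\text{for all }s,\label{claim1}\\
|\Delta_sf-\widetilde\Delta_sf|\le C(r+\beta)K^{-1/4}\log^2K\,\|f\|_s\qquad\text{for }s\le s_K.\label{claim2}
\end{gather}

The two peers have the same law up to and including the first age $\tau$ at which they obtain $a$ or $b$. Condition on $\tau\le s$ and on the background at that age. The chunk obtained is $a$ with probability $\alpha=h_a/(h_a+h_b)$, evaluated at that time and background, and $|2\alpha-1|\le r$. Let $\Q$, $\Q^a$ and $\Q^b$ be the laws on $[\tau,s]$ of a background that moves from $S$ to $S\cup j$ at rates $h_j(\cdot,S)$, $h_j(\cdot,S\cup a)$ and $h_j(\cdot,S\cup b)$ respectively. Evaluating the integrands along the path of the background, put
\[
e_a=\exp\Big(-\int_\tau^sh_a\Big),\qquad e_b=\exp\Big(-\int_\tau^sh_b\Big),\qquad w=\exp\Big(-\int_\tau^sk_{ab}\Big),
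\]
and $\Gamma=\alpha e_b-(1-\alpha)e_a$. A tagged peer that holds $a$ but not $b$ obtains $b$ at rate $h_b+k_{ab}$, and symmetrically. Hence
\begin{align*}
\Delta_sf&=\E\big[\alpha\,\Q^a(fwe_b)-(1-\alpha)\Q^b(fwe_a);\,\tau\le s\big]\\
&=\E\big[\Q^a(fw\Gamma)+(1-\alpha)(\Q^a-\Q^b)(fwe_a);\,\tau\le s\big],\\
\widetilde\Delta_sf&=\E\big[\Q(f\Gamma);\,\tau\le s\big].
\end{align*}
Write $\max(e_a,e_b)=e^{-y}$. Then $|e_a-e_b|\le rye^{-y}\le re^{-y/2}$, so $\Gamma^2\le4r^2e^{-y}$.

Let $\Q'$ be any of the three laws. Consider the process that follows the tagged peer until $\tau$; afterwards its background follows $\Q'$, and the remaining chunk of $\{a,b\}$ arrives with intensity $p_*/m_u$. This process is admissible. Since $y\ge\int_\tau^sp_*/m_u\,du$,
\begin{equation}\label{hybrid}
\E\big[\Q'(f^2e^{-y});\,\tau\le s\big]\le\|f\|_s^2.
\end{equation}
For the pair $(\Q^a,\Q^b)$, the sum in~\eqref{hellinger} is at most $C\beta^2m_u^{-2}\ind{m_u\ge3}$. Apply~\eqref{hellinger} conditionally, then the Cauchy--Schwarz inequality, \eqref{hybrid} and the second half of Lemma~\ref{lem:adm}(ii). This proves~\eqref{claim1}.

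For~\eqref{claim2}, write
\[
\Q^a(fw\Gamma)-\Q(f\Gamma)=(\Q^a-\Q)(f\Gamma)-\Q^a\big((1-w)f\Gamma\big).
\]
By~\eqref{kbound}, the sum in~\eqref{hellinger} for the pair $(\Q^a,\Q)$ is at most $Cm_u^{-2}\log^4K$, and $(1-w)^2\le C\log^2K\int_\tau^sm_u^{-2}du$. Argue as before with the first half of Lemma~\ref{lem:adm}(ii). Each of the two terms above contributes at most $CrK^{-1/4}\log^2K\,\|f\|_s$, and the term with $\Q^a-\Q^b$ contributes at most $C\beta K^{-1/4}\|f\|_s$. This proves~\eqref{claim2}.

\smallskip\noindent\emph{Step 2: the differences of rates.}
Fix $t$ and $S\subset F\setminus\{a,b\}$. Put $M=F\setminus S$, $m=|M|$ and $d=|B^\circ\cap M|$. From now on, quantities at age $s$ refer to the peer born at $t-s$. For $j\in M\setminus\{a,b\}$, let
\[
f_1=\frac1{1+d},\qquad f_2=\frac{\ind{j\in B}}{d(d+1)},
\]
with $f_2=0$ if $j\notin B$. By~\eqref{tagged},
\begin{gather*}
h_a(t,S)-h_b(t,S)=\frac1{N(t)}\int_0^\infty\Delta_sf_1\,ds,\\
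h_j(t,S\cup a)-h_j(t,S\cup b)=\frac1{N(t)}\int_0^\infty\Delta_sf_2\,ds.
\end{gather*}
Lemma~\ref{lem:adm}(i) gives $\|f_i\|_s\le\min(1,CK\log K/(sm^i))$ for $s\le2K$ and $i=1,2$. Use part~(iii) for larger $s$. Then
\[
\frac1K\int_0^{s_K}\|f_i\|_s\,ds\le\frac{C\log^2K}{m^i},\qquad\frac1K\int_{s_K}^\infty\|f_i\|_s\,ds\le\frac{C\log K}{K^{1/4}m^i}.
\]
With \eqref{claim1} and~\eqref{claim2}, this yields
\begin{equation}\label{error}
\frac1{N(t)}\Big|\int_0^\infty\Delta_sf_i\,ds-\int_0^{s_K}\widetilde\Delta_sf_i\,ds\Big|\le\frac{C(r+\beta)\log^4K}{K^{1/4}m^i}.
\end{equation}
For $i=2$ we get $\beta\le Cr\log^2K+C(r+\beta)K^{-1/4}\log^4K$, hence
\begin{equation}\label{beta}
\beta\le Cr\log^2K.
\end{equation}

Let $\widetilde\E$ be the expectation for the decoupled peer, and put
\[
\widetilde h_a=\frac1{N(t)}\int_0^{s_K}\widetilde\E\Big[\frac{\ind{a\in B(s)}}{|B(s)\cap M|}\Big]ds.
\]
Define $\widetilde h_b$ in the same way. By \eqref{error} with $i=1$ and~\eqref{beta},
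\begin{equation}\label{diff}
h_a(t,S)-h_b(t,S)\le\widetilde h_a-\widetilde h_b+CrK^{-1/5}/m.
\end{equation}
By~\eqref{kbound}, the intensities of the tagged and decoupled peers differ by at most $Cm_u^{-2}\log^2K$. So~\eqref{hellinger} applies to them on $[0,s_K]$ with $H\le CK^{-1/4}\log^2K$. By Lemma~\ref{lem:adm}(i), the $L^2$ norm of $\ind{b\in B(s)}/|B(s)\cap M|$ obeys the same bound as $\|f_1\|_s$. A tagged peer leaves before age $s_K$ with probability at most $K^{-10}$. Therefore
\begin{equation}\label{hb}
h_b(t,S)\ge\widetilde h_b-CK^{-1/5}/m.
\end{equation}

\smallskip\noindent\emph{Step 3: concavity.}
The background of the decoupled peer is a Markov chain by itself. Given its path, the chunks $a$ and $b$ are missing at age $s$ independently, with probabilities $u_a=e^{-\Lambda_a}$ and $u_b=e^{-\Lambda_b}$. Here $\Lambda_a$ and $\Lambda_b$ are the integrals of $h_a$ and $h_b$ along the path, so $\Lambda_a\le(1+r)\Lambda_b$ and $\Lambda_b\ge p_*s/K$. Since $1/(2+d)\ge f_1/2$, the conditional expectation of $((1+r)\ind{b\in B(s)}-\ind{a\in B(s)})/|B(s)\cap M|$ is at least
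\begin{multline*}
\frac{f_1}2\big[(1+r)(1-u_b)(1+u_a)-(1-u_a)(1+u_b)\big]\\
=\frac{f_1}2(1+u_a)(1+u_b)\Big[(1+r)\tanh\frac{\Lambda_b}2-\tanh\frac{\Lambda_a}2\Big].
\end{multline*}
By concavity, the last bracket is at least $r(\tanh z-z\tanh'z)$ with $z=\Lambda_b/2$. The function $\tanh z-z\tanh'z$ is positive and increasing for $z>0$, and $f_1\ge1/m$. The conditional expectation is thus non-negative for all $s$, and at least $cr/m$ for $s\ge K/2$. Hence $(1+r)\widetilde h_b-\widetilde h_a\ge cr/m$.

Multiply~\eqref{hb} by $r$ and subtract~\eqref{diff}. We get $(1+r)h_b(t,S)-h_a(t,S)\ge cr/m$. By~\eqref{hupper}, $h_a(t,S)/h_b(t,S)\le1+r-cr/\log K$. The same bound holds with $a$ and $b$ exchanged, so taking suprema gives $r=0$. Then $\beta=0$ by~\eqref{beta}, and $\Delta_sf=0$ for all $s$ and $f$ by~\eqref{claim1}. Taking for $f$ the indicator of $S$ gives $x_{S\cup a}=x_{S\cup b}$. The solution is thus invariant under every transposition of chunks.
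\end{proof}

\subsection*{The Equilibrium}

\begin{proposition}\label{prop:unique}
There is at most one regular solution with $\underline p\ge p_*$. If it exists, it is an equilibrium $x^*$ such that $x^*_S$ depends only on $|S|$, and
\begin{equation}\label{expansion}
\sum_{S\ne F}x^*_S=K+\sum_{m=1}^K\frac1m+O\Big(\frac{\log^2K}K\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ and $x'$ be two such solutions. By Proposition~\ref{prop:sym}, a peer lacking $m$ chunks has a speed $v_m(t)$, respectively $v'_m(t)$, and each missing chunk has rate $v_m/m$, respectively $v'_m/m$. Put $\delta=\sup_{t,m}m|v_m(t)-v'_m(t)|$. For the two tagged peers, the sum in~\eqref{hellinger} is at most $C\delta^2/m^2$ when $m\ge1$ chunks are missing. As in Lemma~\ref{lem:adm}(ii), we get $H\le C\delta K^{-1/4}$ up to age $s_K$ and $H\le C\delta$ at all ages.

For $|M|=m$, the event $B(s)\cap M=\emptyset$ has probability at most $e^{-p_*ms/K}$. Apply~\eqref{hellinger} to this event and to the event that the peer is present. Integrate over $s$, using~\eqref{tail} for $s\ge K+K^{3/4}$. This gives
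\[
|Z_M(t)-Z'_M(t)|\le C\delta K^{3/4}/m,\qquad|N(t)-N'(t)|\le C\delta K^{3/4}.
\]
By \eqref{basic} and~\eqref{good}, $\delta\le C\delta K^{-1/4}$. So $\delta=0$, and $x=x'$ by~\eqref{tagged}. Taking for $x'$ a time shift of $x$ shows that $x$ is constant.

At equilibrium, the mass of peers lacking $i\ge1$ chunks is $1/v_i$, which is $1+O(1/i)$ by~\eqref{good}. We have
\[
\sum_{i=m}^K\binom im\Big/\binom Km=\frac{K+1}{m+1},\qquad\sum_{i=m}^K\frac1i\binom im\Big/\binom Km=\frac1m.
\]
Hence $Z_M=(K+O(1))/(m+1)$ for $|M|=m$. Since $N=K+O(\log K)$, Equation~\eqref{basic} gives
\[
\frac1{v_m}=1+\frac{1+O(\log K/K)}m.
\]
Summing over $m$ proves~\eqref{expansion}.
\end{proof}

\section{The Network with Patient Seeds}\label{sec:patient}

We return to the Markov process, and use the following form of Kurtz's theorem, see~\cite{Kurtz,DN}. Fix $K$, $\nu$, $U$, a time horizon and $\eta>0$. Compare $X/\lambda$ with the solution of~\eqref{ode} starting from $X(0)/\lambda$. There is $c'>0$ such that, for large $\lambda$, the two differ by more than $\eta$ before the horizon with probability at most $e^{-c'\lambda}$. This is uniform for $X(0)/\lambda$ in a bounded set. The publisher only adds a term $O(U/\lambda)$ to the drift of $X/\lambda$.

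In this section $\nu<1$, so the process is ergodic. Let $X^\lambda$ have its stationary distribution. By Little's law, the mean download time is
\[
T(\lambda)=\frac1\lambda\,\E\sum_{S\ne F}X^\lambda_S .
\]
The next result is proved in the Appendix. It shows in particular that $T(\lambda)$ stays bounded as $\lambda\to\infty$, for every $K$.

\begin{proposition}\label{prop:moment}
Let $K\ge1$, $\nu<1$ and $U>0$.
\begin{enumerate}
\item[(i)] A solution of~\eqref{ode} with $N_a(0)>0$ for all $a$ satisfies $\limsup_{t\to\infty}N(t)<\infty$ and $\liminf_{t\to\infty}N_a(t)>0$ for all $a$.
\item[(ii)] As $\lambda\to\infty$, the vectors $X^\lambda/\lambda$ stay bounded in $L^2$. Under any of their limit laws, $N_a>0$ almost surely for all $a$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:patient}
For every $\nu<1$ there is $K_0$ such that the following holds for all $K\ge K_0$ and $U>0$.
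\begin{enumerate}
\item[(i)] The fluid model has an equilibrium $x^*$, invariant under permutations of the chunks, to which every solution with $\min_aN_a(0)>0$ converges.
\item[(ii)] As $\lambda\to\infty$, the vector $X^\lambda/\lambda$ converges to $x^*$ in $L^1$, and
\[
\lim_{\lambda\to\infty}T(\lambda)=K+\sum_{m=1}^K\frac1m+O\Big(\frac{\log^2K}K\Big).
\]
The limit does not depend on $U$, and the implied constant depends only on~$\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a solution with $\min_aN_a(0)>0$. By Proposition~\ref{prop:moment}(i), its $\omega$-limit set is non-empty, compact and invariant, and the $N_a$ are bounded away from $0$ on it. Each of its points therefore lies on a regular solution. By Propositions~\ref{prop:single} and~\ref{prop:unique}, there is only one regular solution, and it is an equilibrium $x^*$. This proves~(i).

By Kurtz's theorem, any limit law of $X^\lambda/\lambda$ is invariant under the flow of~\eqref{ode}. By Proposition~\ref{prop:moment}(ii) and part~(i), almost every point for this law is attracted by $x^*$. So the law is the Dirac mass at $x^*$. The $L^2$ bound gives convergence in $L^1$, and~\eqref{expansion} gives the formula.
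\end{proof}

\section{The Network with Impatient Seeds}\label{sec:impatient}

In this section $\nu\in[1,\infty]$. The initial state is called \emph{well mixed} if there is no seed and the $X_S(0)$, $S\ne F$, are independent Poisson variables with means $\lambda/\binom K{|S|}$. This is the population postulated by Qiu and Srikant~\cite{QS}. The first result involves no limit in $\lambda$.

\begin{theorem}\label{thm:meta}
There is an absolute constant $p_*>0$ with the following property. For every $\eps>0$ there are $c>0$ and $K_0$ such that, if $K\ge K_0$, $\nu\in[1,\infty]$, $\lambda\ge\max(1,U)$ and the initial state is well mixed, then with probability at least $1-e^{-c\lambda K}$,
\[
\Big|\frac{N(t)}{\lambda K}-1\Big|\le\eps\quad\text{and}\quad\min_ap_a(t)\ge p_*\qquad\text{for all }t\le e^{c\lambda K}.
\]
\end{theorem}

\begin{proof}
Let $\delta>0$ be a small absolute constant, chosen below. We may assume $\eps\le\delta$. In this proof $c$ and $C$ depend only on $\eps$. Put $n=\lambda K$, $p_*=\delta/2$, $\eps'=\eps/10$ and $m_1=\lceil2/(p_*\eps')\rceil$. Let $A_k$ be the number of peers with fewer than $k$ chunks, and let
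\[
W_a=\frac1K\sum_{S\ni a}w(|S|)X_S,\qquad w(k)=(K-k)+(K/4-k)^+.
\]
Let $\sigma$ be the first time at which one of the following conditions fails:
\begin{enumerate}
\item[(a)] $N\le(1+\eps)n$;
\item[(b)] $A_k\ge\lambda k-\eps'n$ for $1\le k\le K$;
\item[(c)] $Z_M\le\eps'n$ for all $M$ with $|M|=m_1$;
\item[(d)] $W_a\ge\delta n$ for all $a$.
\end{enumerate}
Before $\sigma$ we have $N\ge(1-\eps')n$, and $p_a\ge p_*$ because $N_a\ge4W_a/5$. Since $n\ge K$, it is enough to prove
\begin{equation}\label{exit}
\P(\sigma\le t)\le CK^{m_1}n(t+1)e^{-cn},\qquad t\ge0.
\end{equation}

\smallskip\noindent\emph{Conditions} (a), (b) \emph{and} (c).
Before $\sigma$, an incomplete peer downloads at a rate between $p_*$ and $1+2/K$. By~(c), this rate is at least $1-2\eps'$ if the peer lacks at least $m_1$ chunks. Coupling the peers one by one gives three comparisons, valid up to and including $\sigma$. Each comparison system has the arrivals and the initial population of the network.

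The number $N$ is at most the population of a series of $K+1$ infinite-server queues. The service rate of queue $k$ is $1-2\eps'$ for $0\le k\le K-m_1$, then $p_*$ for $k<K$, and $1$ for $k=K$. The number $A_k$ is at least the population of a series of $k$ such queues with service rate $1+2/K$. The number $Z_M$ is at most the population of a single such queue with service rate $p_*m_1/K$; its initial mean is $\lambda(K+1)/(m_1+1)$.

The initial occupancies are independent and Poisson. Their means are below the stationary ones in the first and third systems, and above them in the second. At any fixed time the three populations are therefore Poisson, with means at most $(1+\eps/2)n$, at least $\lambda k-2\lambda$, and at most $\eps'n/2$. They increase only through arrivals, and a unit time interval contains more than $\eps'n/4$ arrivals with probability at most $e^{-cn}$. Apply Chernoff's bound at integer times and take a union bound over $k$ and $M$. The probability that $\sigma\le t$ and that (a), (b) or (c) fails at $\sigma$ is then bounded as in~\eqref{exit}.

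\smallskip\noindent\emph{Condition} (d).
Consider a state where (a) and (b) hold and $W_a\le2\delta n$. At most $2\sqrt\delta\,n$ holders of $a$ have fewer than $\lceil(1-\sqrt\delta)K\rceil$ chunks. By (a) and~(b), at most $2\sqrt\delta\,n$ peers have that many chunks or more. Hence $N_a\le4\sqrt\delta\,n$. For a non-increasing function $\psi:\{0,\dots,K-1\}\to[0,5]$, summation by parts with (a) and~(b) now gives
\begin{equation}\label{psi}
\frac1N\sum_{S\not\ni a}\psi(|S|)X_S\ge\frac1K\sum_{k=0}^{K-1}\psi(k)-30\sqrt\delta.
\end{equation}
A holder of $a$ with $i$ chunks uploads $a$ to a given non-holder with $k$ chunks at a rate at least $1/(N\min(i,K-k))$. This increases $KW_a$ by $w(k+1)$. Below, $o(1)$ refers to $K\to\infty$.

If $i\ge K/4$, apply~\eqref{psi} to $\psi(k)=w(k+1)/(K-k)$. The uploads of the holder contribute at least $33/32-30\sqrt\delta-o(1)$ to the drift of $KW_a$, while its own downloads cost at most $1+2/K$. If $i<K/4$, apply~\eqref{psi} to $\psi(k)=4w(k+1)/K$. The uploads contribute at least $17/8-30\sqrt\delta-o(1)$, and the downloads cost at most $2(1+2/K)$.

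For $\delta$ small and $K$ large, the upward part of the drift of $W_a$ is therefore at least $1.02$ times the downward part. The jumps of $W_a$ are bounded by $5/4$, so $\exp(-W_a/200)$ has a non-positive drift in these states. When $W_a$ drops below $2\delta n$, it is still at least $2\delta n-1$. By optional stopping, the probability that it then violates~(d) at time $\sigma$, without having returned to $[2\delta n,\infty)$, is at most $e^{-(\delta n-1)/200}$. The mean number of such drops before $\min(\sigma,t)$ is at most $Cnt$.

Finally, the number of initial holders of $a$ with at most $K/2$ chunks is Poisson with mean at least $n/9$. So $\P(W_a(0)<2\delta n)\le e^{-cn}$ for small $\delta$. A union bound over $a$ completes the proof of~\eqref{exit}.
\end{proof}

Section~\ref{sec:interaction} identifies the metastable state when $\lambda$ is large.

\begin{corollary}\label{cor:meta}
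Let $\nu\in[1,\infty]$, let $K$ be large enough and let $U>0$. The fluid model has an equilibrium $x^*$ satisfying~\eqref{expansion}, with the following property. For every $\eta>0$ there are $t_0$ and $c'>0$ such that, for large $\lambda$ and a well-mixed initial state,
\[
\P\Big(\sup_{t_0\le t\le e^{c'\lambda}}\big|X(t)/\lambda-x^*\big|>\eta\Big)\le e^{-c'\lambda}.
\]
\end{corollary}

\begin{proof}
Let $\mathcal C$ be the compact set where $K/2\le N\le2K$ and $\min_ap_a\ge p_*/2$. On the event of Theorem~\ref{thm:meta} with $\eps=1/4$, the process $X/\lambda$ stays in a fixed compact subset of the relative interior of $\mathcal C$. By Kurtz's theorem, the fluid solution starting from the limit of $X(0)/\lambda$ never leaves $\mathcal C$. Its $\omega$-limit set provides a regular solution with $\underline p\ge p_*/2$. By Proposition~\ref{prop:unique}, this is an equilibrium $x^*$, and no other solution stays in $\mathcal C$ for all $t\in\R$.

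By compactness, there is $t_0$ such that any solution staying in $\mathcal C$ on $[0,2t_0+1]$ is within $\eta/2$ of $x^*$ on $[t_0,t_0+1]$. Apply Kurtz's theorem on each interval $[i,i+2t_0+1]$, for integers $i\le e^{c'\lambda}$. For $c'$ small enough, a union bound gives the result.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:moment}}

Here constants may depend on $K$, $\nu$ and $U$, but not on $\lambda\ge1$. Let $\Omega$ be the generator of $(X(t))$, and put $\kappa=1/\nu-1$ and $b=K+\kappa$. Fix a chunk $a$ and write $Z=Z_{\{a\}}$. Following an idea of Zhu and Hajek~\cite{ZH}, we weight each holder of $a$ by the least mean time it has left in the network:
\[
V=\sum_{S\ni a}\big(m(S)+1/\nu\big)X_S.
\]
Then $N_a\le V\le bN_a$, and the jumps of $V$ are bounded by $b$. Let $g_+$ and $g_-$ be the upward and downward parts of the drift of $V$. If $N>0$, Equation~\eqref{rates} gives
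\[
g_-\le N_a+U,\qquad g_+\ge(N_a+U)(1-p_a)(1+\kappa/K),\qquad\Omega Z\le\lambda-Zp_a/K.
\]
In particular $g_+\ge(1+\kappa/(2K))(N_a+U)$ if $p_a\le\eps_0$, where $\eps_0=\kappa/(2b)$.

Let $\psi(v)=\log(1+A_2\lambda/v)$, where $A_2$ is chosen below, and let $\Psi=\psi(V+v_0)$ with $v_0\ge\max(8b,U)$. We have $0\le\psi''\le16|\psi'(v)|/v$ on $[v/2,\infty)$. By Taylor's formula,
\[
\Omega\Psi\le-\frac{\omega}{V+v_0}\Big[\Big(1-\frac{8b}{v_0}\Big)g_+-\Big(1+\frac{8b}{v_0}\Big)g_-\Big],\qquad\omega=\frac{A_2\lambda}{V+v_0+A_2\lambda}.
\]
So $\Omega\Psi\le2$ in every state. If $v_0$ is large enough, there is $c_1>0$, independent of $A_2$, such that $\Omega\Psi\le-c_1\omega$ whenever $N>0$ and $p_a\le\eps_0$. Put
\[
A_1=4/c_1,\qquad A_2=v_0+4Kb,\qquad Y=Z/\lambda+A_1\Psi.
\]
Then $\Omega Y\le1+2A_1$ in every state. Suppose that $N\ge\lambda/2$. There are three cases.
\begin{enumerate}
\item If $p_a\le\eps_0$ and $V+v_0\le A_2\lambda$, then $\omega\ge1/2$ and $\Omega Y\le-1$.
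\item If $p_a\le\eps_0$ and $V+v_0>A_2\lambda$, then $N_a\ge4K\lambda$. So $Zp_a=N_a(1-p_a)\ge2K\lambda$ and $\Omega Y\le-1$.
\item If $p_a>\eps_0$, then $V\ge\eps_0\lambda/2$, so $\Psi$ is bounded. Also $\Omega Y\le1+2A_1-\eps_0Z/(K\lambda)$.
\end{enumerate}
Hence
\begin{equation}\label{drift}
\Omega Y\le-1\qquad\text{whenever }N\ge\lambda/2\text{ and }Y\ge C.
\end{equation}

For the fluid model, the same computation applies with $\lambda=1$ and $U=v_0=0$, and without the Taylor remainder. It gives $\dot Y\le-1$ whenever $N\ge1/2$ and $Y\ge C$. Since $\dot V\ge-V$, the function $Y$ stays finite. Since $\dot N\ge1-N$, eventually $N\ge1/2$. So $Y\le C$ eventually, which bounds $Z$ from above and $N_a$ from below. Finally $N\le x_F+\sum_aZ_{\{a\}}$ and $\dot N=1-\nu x_F$, so $N$ is bounded. This proves~(i).

For the Markov process, the jumps of $Y$ are bounded. The variable $Z$ jumps at a rate at most $\lambda+Z+U$. The variable $\Psi$ jumps at a rate at most $2(N_a+U)$, by at most $2b/(V+v_0)$. So the sum of the squared jumps of $Y$, weighted by their rates, is at most $C(1+Y/\lambda)$. Moreover $Y\le C\log\lambda$ when $N<\lambda/2$ and $\lambda\ge2$. With~\eqref{drift} we obtain, for large $\lambda$,
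\[
\Omega(Y^3)\le3Y^2\,\Omega Y+C(1+Y)(1+Y/\lambda)\le-Y^2+C+C\log^2\!\lambda\;\ind{N<\lambda/2}.
\]
The departure rate is at most $N$, so at equilibrium $N$ dominates a Poisson variable with mean $\lambda$, and $\P(N<\lambda/2)\le4/\lambda$. Dynkin's formula, ergodicity and Fatou's lemma then give $\E Y^2\le C$ at equilibrium.

It follows that $Z_{\{a\}}/\lambda$ is bounded in $L^2$ for each $a$. The same holds for $N/\lambda$, by the same argument applied to
\[
\Omega(N^2)\le(2N+1)\lambda+N-2\nu N\Big(N-\sum_aZ_{\{a\}}\Big)\le-\nu N^2+C\lambda^2+C\sum_aZ_{\{a\}}^2 .
\]
Finally, the bound $\E\Psi^2\le C$ shows that no limit law of $V/\lambda$ has an atom at $0$. This proves~(ii). \qed

\begin{thebibliography}{99}

\bibitem{BW}
O.~Bilgen and A.~B. Wagner, \emph{A new stable peer-to-peer protocol with non-persistent peers}, arXiv:1708.09087.

\bibitem{DN}
R.~W.~R. Darling and J.~R. Norris, \emph{Differential equation approximations for Markov chains}, Probability Surveys \textbf{5} (2008), 37--79.

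\bibitem{FKT}
O.~Fogelklou, T.~Konstantopoulos, and W.~Tucker, \emph{On the global stability of a peer-to-peer network model}, Operations Research Letters \textbf{40} (2012).

\bibitem{HZ}
B.~Hajek and J.~Zhu, \emph{The missing piece syndrome in peer-to-peer communication}, Stochastic Systems \textbf{1} (2011), 246--273.

\bibitem{KKS}
G.~Kesidis, T.~Konstantopoulos, and P.~Sousi, \emph{A stochastic epidemiological model and a deterministic limit for BitTorrent-like peer-to-peer file-sharing networks}, arXiv:0811.1003.

\bibitem{KMS}
N.~Khan, M.~Moharrami, and V.~Subramanian, \emph{Rarest-first with probabilistic-mode-suppression}, arXiv:2211.00213.

\bibitem{Kras}
M.~A. Krasnosel'skii, \emph{Positive solutions of operator equations}, Noordhoff, Groningen, 1964.

\bibitem{Kurtz}
T.~G. Kurtz, \emph{Solutions of ordinary differential equations as limits of pure jump Markov processes}, Journal of Applied Probability \textbf{7} (1970), 49--58.

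\bibitem{LRS}
L.~Leskel\"a, Ph.~Robert, and F.~Simatos, \emph{Interacting branching processes and linear file-sharing networks}, Advances in Applied Probability \textbf{42} (2010), 834--854; arXiv:0907.0375.

\bibitem{Lin}
M.~Lin, B.~Fan, J.~C.~S. Lui, and D.-M. Chiu, \emph{Stochastic analysis of file-swarming systems}, Performance Evaluation \textbf{64} (2007), 856--875.

\bibitem{MV}
L.~Massouli\'e and M.~Vojnovi\'c, \emph{Coupon replication systems}, IEEE/ACM Transactions on Networking \textbf{16} (2008), 603--616.

\bibitem{NRE}
I.~Norros, H.~Reittu, and T.~Eirola, \emph{On the stability of two-chunk file-sharing systems}, Queueing Systems \textbf{67} (2011), 183--206.

\bibitem{OAN}
B.~O\u{g}uz, V.~Anantharam, and I.~Norros, \emph{Stable, scalable, decentralized P2P file sharing with non-altruistic peers}, arXiv:1107.3166.

\bibitem{QS}
D.~Qiu and R.~Srikant, \emph{Modeling and performance analysis of BitTorrent-like peer-to-peer networks}, Proceedings of ACM SIGCOMM, 2004, pp.~367--378.

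\bibitem{Mode}
V.~Reddyvari, S.~C. Bobbili, P.~Parag, and S.~Shakkottai, \emph{Mode-suppression: a simple, stable and scalable chunk-sharing algorithm for P2P networks}, arXiv:1904.04191.

\bibitem{ZH}
J.~Zhu and B.~Hajek, \emph{Stability of a peer-to-peer communication system}, IEEE Transactions on Information Theory \textbf{58} (2012), 4693--4713; arXiv:1110.2753.

\end{thebibliography}
\end{document}
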